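\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem1}[subsection]{Theorem}
\newtheorem{lemma1}[subsection]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
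\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Hodge numbers and good reduction]
{Hodge numbers of rigid analytic spaces with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov showed that a smooth proper $p$-adic rigid space with smooth projective reduction can violate Hodge symmetry, although its Hodge numbers satisfy one linear relation in each degree. We prove a converse for every prime $p$. In any odd degree, all non-negative solutions of this relation occur. In any finite range of degrees, all solutions with $h^{0,0}=1$ occur modulo any integer, so there is no further polynomial relation. For $p\equiv \pm 2 \pmod 5$ we then determine all linear relations and congruences in each fixed dimension. They are controlled by a single fourfold, and four is the least dimension in which Hodge symmetry fails.
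\end{abstract}

\maketitle

The Hodge numbers $h^{i,j}=\dim H^j(X,\Omega^i_X)$ of a connected compact K\"ahler manifold of dimension $d$ satisfy
$$
h^{0,0}=1, \qquad h^{i,j}=h^{d-i,d-j}, \qquad h^{i,j}=h^{j,i}.
$$
The construction problem, as formulated by Simpson \cite{simpson}, asks which collections of numbers actually occur. Three results show that these identities tell much of the story. Schreieder \cite{schreieder} realized every symmetric sequence $(h^{n,0},\dots,h^{0,n})$ when $n$ is odd. Paulsen and Schreieder \cite{ps} realized every solution of the identities modulo any integer. Kotschick and Schreieder \cite{ks} found generators for the ring of Hodge polynomials, and with them all linear relations and congruences.

Over a $p$-adic field, the part of K\"ahler manifolds is played by the smooth proper rigid spaces that have a formal model with projective special fibre. Hansen and Li \cite{hl} proved that these satisfy $h^{1,0}=h^{0,1}$, and asked whether Hodge symmetry holds in general. Petrov \cite{petrov} showed that it can fail in every degree $n\ge 3$, even when the model is smooth. He also proved that for smooth models one relation survives in each degree:
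\begin{equation}
\label{eq-balanced}
\sum_{i+j=n} (i-j)\, h^{i,j} = 0 .
\end{equation}
(See Achinger \cite{achinger} for semistable models.) Petrov observed that the weak admissibility of crystalline cohomology imposes nothing more \cite[Rem.~2.4]{petrov}. This left open whether geometry imposes more, that is, which solutions of (\ref{eq-balanced}) come from rigid spaces.

Here we prove counterparts of the three results above, with (\ref{eq-balanced}) in place of Hodge symmetry. Theorem \ref{thm-odd} solves the construction problem in any given odd degree, and Theorem \ref{thm-mod} solves it modulo an integer in any finite range of degrees. Both hold for every $p$, with no control on the dimension. Theorem \ref{thm-ring} gives the linear relations and congruences in each fixed dimension when $p\equiv\pm2\pmod 5$. We do not determine the exact set of Hodge numbers in an even degree.

As in \cite{petrov}, the asymmetry comes from finite groups acting on non-algebraizable formal abelian schemes. The idea of isolating a few classes in a product by means of a large finite group is the one used in \cite{schreieder}. Over the complex numbers it is enough to produce one pair of conjugate Hodge types at a time. In our setting the solutions of (\ref{eq-balanced}) do not break up into pairs, so we produce the whole sequence at once, from a CM field whose degree is the required Betti number.

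\section{Theorems of Scholze, of Bhatt-Morrow-Scholze and of Petrov}

Fix a prime $p$. The letter $K$ denotes a finite extension of $\Qp$ inside $\Qpbar$, with ring of integers $\calO_K$ and residue field $k$. We enlarge $K$ whenever convenient, which does not affect Hodge numbers.

By a \textbf{model} we mean a smooth proper $p$-adic formal scheme $\fX$ over some $\calO_K$ whose special fibre $\fX_k$ is geometrically connected. It has \textbf{projective reduction} if $\fX_k$ is projective. Writing $X$ for the rigid generic fibre, we put
$$
h^{i,j}(\fX)=\dim_K H^j(X,\Omega^i_X), \qquad H_{\fX}=\sum_{i,j} h^{i,j}(\fX)\,x^iy^j\in\Z[x,y].
$$
If a finite group $G$ acts on $\fX$, then $H_{\fX}^G$ is the polynomial formed in the same way from the $G$-invariants. The K\"unneth formula gives $H_{\fX\times\fY}=H_{\fX}H_{\fY}$. If $\fX$ has relative dimension $d$, then Serre duality says that $H=H_{\fX}$ satisfies
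\begin{equation}
\label{eq-serre}
(xy)^d H(1/x,1/y)=H(x,y).
\end{equation}
We write $I$ for the ideal $(x,y)$, so that a congruence modulo $I^{n+1}$ concerns the terms of degree at most $n$.

\begin{theorem1}[Scholze {\cite[Cor.~1.8]{scholze}}, Bhatt-Morrow-Scholze {\cite[Th.~1.1]{bms}}]
\label{thm-comparison}
Let $\fX$ be a model. The Hodge-de Rham spectral sequence of $X$ degenerates, and the $p$-adic \'etale cohomology of $X$ is crystalline. In degree $n$ the associated filtered Frobenius module is, functorially in $\fX$, the isocrystal $H^n_{\cris}(\fX_k/W(k))[1/p]$ together with the Hodge filtration on
$$
H^n_{\cris}(\fX_k/W(k))\otimes_{W(k)}K=H^n_{\dR}(X).
$$
\end{theorem1}

These filtered modules are therefore weakly admissible. In particular, a morphism of models induces maps on de Rham cohomology that are strict for the Hodge filtrations.

Call a polynomial or power series $\sum h^{i,j}x^iy^j$ with integer coefficients \textbf{balanced} if it satisfies (\ref{eq-balanced}) for every $n$.

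\begin{theorem1}[Petrov {\cite[\S 2]{petrov}}]
\label{thm-petrov}
For every model $\fX$, the polynomial $H_{\fX}$ is balanced.
\end{theorem1}

We recall the reason. By weak admissibility, $\sum_{i+j=n} i\,h^{i,j}$ is the sum of the slopes of Frobenius on $H^n_{\cris}$. The slopes are symmetric under $s\mapsto n-s$: this follows from hard Lefschetz if $\fX_k$ is projective \cite{km}, and is a theorem of Suh \cite[\S 2.2]{suh} in general. So the sum equals $\frac n2\sum_{i+j=n}h^{i,j}$.

For $H\in\Z[x,y]$ define the \textbf{defect} $D(H)=H(x,y)-H(y,x)$, and call $H$ \textbf{symmetric} if $D(H)=0$.

\begin{lemma1}
\label{lem-cube}
A polynomial $H\in\Z[x,y]$ is balanced if and only if $(x-y)^3$ divides $D(H)$. The balanced power series with constant term $1$ form a group under multiplication.
\end{lemma1}

\begin{proof}
Let $\theta=x\partial_x-y\partial_y$. A series $H$ is balanced exactly when $\theta H$ vanishes on $x=y$. Since $\theta$ is a derivation, the second assertion follows.

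For the first, write $D(H)=(x-y)g$ with $g$ symmetric. On $x=y$ we have $2\theta H=\theta D(H)=2xg$. Thus $H$ is balanced if and only if $x-y$ divides $g$. In that case the quotient is antisymmetric, so it is divisible by $x-y$ once more.
\end{proof}

\numberwithin{equation}{subsection}

\section{The construction problem in odd degree}

We first build formal abelian schemes on which a CM field acts with a prescribed type. We then pass to a quotient of a product of these, in which exactly one odd class survives for each embedding of the field.

\subsection{Formal abelian schemes of prescribed type}

\begin{lemma}
\label{lem-field}
For every even $r\ge2$ there is a CM field $F$, abelian of degree $r$ over $\Q$, in which only one prime lies above $p$.
\end{lemma}

\begin{proof}
Let $t$ be a prime and $t^a>1$ the exact power of $t$ dividing $r$. It suffices to find an abelian field of degree $t^a$ with one prime above $p$, which is imaginary if $t=2$. The degrees being coprime, the compositum of these fields is then imaginary, of degree $r$ and of local degree $r$ at $p$.

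If $t$ is odd, then $p$ is not a $t$-th power in $\Q(\mu_{t^a})$. By Chebotarev's theorem there is a prime $\ell\ne p$ with $\ell\equiv1\pmod{t^a}$ such that $p$ is not a $t$-th power modulo $\ell$. Then $p$ is inert in the subfield of degree $t^a$ of $\Q(\mu_\ell)$.

If $t=2$ and $p$ is odd, then $\sqrt p\notin\Q(\mu_{2^{a+1}})$. So there is a prime $\ell\equiv1+2^a\pmod{2^{a+1}}$ modulo which $p$ is not a square. Again $p$ is inert in the subfield of degree $2^a$ of $\Q(\mu_\ell)$, and this subfield is imaginary because $(\ell-1)/2^a$ is odd. If $t=p=2$, take $\Q(\mu_{2^{a+1}})$.
\end{proof}

We use the following existence theorem \cite[\S 3.7]{cco}. \emph{Let $F_p$ be a finite extension of $\Qp$ and $\Phi$ any subset of $\Hom_{\Qp}(F_p,\Qpbar)$. Then over some $\calO_K$ there is a $p$-divisible group $\Gamma$ of height $[F_p:\Qp]$ with an action of $\calO_{F_p}$, such that $\Lie(\Gamma)\otimes\Qpbar$ is the sum of the characters in $\Phi$, each taken once.} (Its Tate module is the tensor product over $\calO_{F_p}$ of Lubin-Tate characters, one for each element of $\Phi$. This is crystalline with weights $0$ and $1$, so \cite[Cor.~2.2.6]{kisin} applies.)

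\begin{proposition}
\label{prop-type}
Let $F$ be a CM field of degree $2g$ with only one prime above $p$, and let $\Phi\subset\Hom(F,\Qpbar)$ be any subset with $g$ elements. Then there is a formal abelian scheme $\fB_\Phi$ of relative dimension $g$ over some $\calO_K$, with an action of $\calO_F$, such that
$$
H^0(\fB_\Phi,\Omega^1)\otimes\Qpbar=\bigoplus_{\sigma\in\Phi}\sigma,
\qquad
H^1(\fB_\Phi,\calO)\otimes\Qpbar=\bigoplus_{\sigma\notin\Phi}\sigma
$$
as representations of $F$.
\end{proposition}

Note that $\Phi$ need not be a CM type: it may contain an embedding together with its complex conjugate.

\begin{proof}
Take $\Gamma$ as above for the field $F_p=F\otimes\Qp$. It has height $2g$ and dimension $g$. The field $F_p$ acts, up to isogeny, on each isoclinic part of $\Gamma_{\bar k}$, so each part has height divisible by $2g$. Hence $\Gamma_{\bar k}$ is isoclinic of slope $1/2$.

Let $E$ be a supersingular elliptic curve over $\bar k$ and $Q=\End(E)\otimes\Q$. The field $F$ is totally imaginary and $[F_p:\Qp]$ is even, so $F$ splits $Q$. Therefore $F$ embeds in $M_g(Q)=\End(E^g)\otimes\Q$. By Dieudonn\'e-Manin there is an isogeny $u:E^g[p^\infty]\to\Gamma_{\bar k}$, and by Skolem-Noether we may take it to be $F_p$-linear.

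Put $B=E^g/\ker u$, so that $B[p^\infty]\cong\Gamma_{\bar k}$. Since $\calO_F$ acts on $\Gamma_{\bar k}$, the order $\calO_F\cap\End(B)$ has index prime to $p$ in $\calO_F$. After an isogeny of degree prime to $p$ we may assume that $\calO_F\subset\End(B)$.

Enlarge $K$ so that $B$ and its $\calO_F$-action are defined over $k$. Then $B[p^\infty]$ is an $\calO_{F_p}$-linear form of $\Gamma_k$. As $F_p$ is its own centralizer in $M_g(Q\otimes\Qp)$, this form is given by a continuous character $\Gal(\bar k/k)\to\calO_{F_p}^\times$. Twisting $\Gamma$ by this unramified character does not change $\Phi$, so we may assume that $B[p^\infty]\cong\Gamma_k$, compatibly with $\calO_F$.

The Serre-Tate theorem \cite[Th.~1.2.1]{katz} now gives a formal abelian scheme $\fB_\Phi$ with an $\calO_F$-action, with special fibre $B$ and $p$-divisible group $\Gamma$. Its Lie algebra is that of $\Gamma$, which gives the first formula. Every embedding of $F$ occurs exactly once in $H^1_{\cris}(B)\otimes\Qpbar$, so the second formula follows from the Hodge filtration on $H^1_{\dR}$.
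\end{proof}

A formal abelian scheme is a model with projective reduction. Its Hodge cohomology is the exterior algebra on $H^0(\Omega^1)\oplus H^1(\calO)$.

\subsection{Quotients}

The next lemma is the Godeaux-Serre construction \cite{serre}, carried out over $\calO_K$. The order of the group may be divisible by $p$.

\begin{lemma}
\label{lem-quotient}
Let a finite group $G$ act on a model $\fA$ with projective reduction, and let $n\ge1$. There is a model $\fX$ with projective reduction such that
$$
H_{\fX}\equiv H_{\fA}^G\cdot(1-xy)^{-1}\pmod{I^{n+1}}.
$$
\end{lemma}

\begin{proof}
Let $P$ be the projective space of the $G$-module $\calO_K[G]^{M}$, where $M\ge n+3$. An eigenspace of a nontrivial element of $G$ on $\bar k[G]$ has dimension at most $|G|/2$. So the locus in $P_k$ where the action is not free has codimension greater than $n+1$. The quotient $P/G$ is projective over $\calO_K$, and the image $V$ of the free locus is open in it and smooth over $\calO_K$.

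Fix a projective embedding of $P/G$. By Bertini's theorem, after enlarging $K$ we can find a linear section of $(P/G)_k$ of dimension $n+1$ that lies in $V_k$ and is transversal. Lift the linear equations to $\calO_K$. By properness, the resulting section of $P/G$ lies in $V$ and is smooth over $\calO_K$. Its preimage $Z\subset P$ is a smooth complete intersection of relative dimension $n+1$ on which $G$ acts freely. By the Lefschetz theorem in characteristic zero, the Hodge cohomology of $Z_K$ in degrees at most $n$ has as a basis the powers of the hyperplane class, and these are $G$-invariant.

Let $\fZ$ be the completion of $Z$ and put $\fX=(\fA\times\fZ)/G$. The action is free and the special fibre of $\fA\times\fZ$ is projective and geometrically connected. So the quotient exists and is a model with projective reduction. Since $|G|$ is invertible in $K$, we have $H_{\fX}=H^G_{\fA\times\fZ}$, and the K\"unneth formula finishes the proof.
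\end{proof}

\subsection{Main theorem in odd degree}

\begin{proposition}
\label{prop-key}
Let $n\ge1$, and let $v=\sum_{i=0}^n h_i\,x^iy^{n-i}$ be a nonzero balanced polynomial with non-negative coefficients whose sum is even. Then there are models $\fX$ and $\fX'$ with projective reduction such that
$$
H_{\fX}\equiv H_{\fX'}+v \pmod{I^{n+1}}
$$
and $H_{\fX'}$ has no terms of odd degree at most $n$.
\end{proposition}

\begin{proof}
Write $\sum h_i=2g$. Choose $F$ of degree $2g$ as in Lemma \ref{lem-field} and put $\Sigma=\Hom(F,\Qpbar)$. Choose a function $w:\Sigma\to\{0,\dots,n\}$ that takes each value $i$ exactly $h_i$ times. Since $v$ is balanced, $\sum_\sigma w(\sigma)=ng$.

Form a list of length $ng$ in which each $\sigma$ appears $w(\sigma)$ times in a row. For $1\le j\le n$, let $\Phi_j$ consist of the entries whose position is congruent to $j$ modulo $n$. These entries are distinct because $w\le n$. Thus $|\Phi_j|=g$ and
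\begin{equation}
\label{eq-count}
\#\{j:\sigma\in\Phi_j\}=w(\sigma)\qquad\text{for all }\sigma\in\Sigma.
\end{equation}

As $F$ is abelian, it lies in a cyclotomic field $L=\Q(\mu_N)$, and we take $N$ to be \emph{even}. Put $\Delta=\Gal(L/F)$. The ring $R=\calO_F[\mu_N]$ is generated over $\calO_F$ by one integral element, so it is a free $\calO_F$-module. The group $\mu_N\rtimes\Delta$ acts on it $\calO_F$-linearly. Hence this group acts on the formal abelian scheme
$$
\fA_j=R\otimes_{\calO_F}\fB_{\Phi_j}\cong\fB_{\Phi_j}^{[L:F]}.
$$
The degree one Hodge cohomology of $\fA_j$ is obtained from that of $\fB_{\Phi_j}$ by applying $\Hom_{\calO_F}(R,-)$. Over $\Qpbar$ it is therefore a direct sum of lines $V_{j,\tau}$, one for each embedding $\tau:L\to\Qpbar$, with the following properties:
\begin{itemize}
\item $V_{j,\tau}$ has type $(1,0)$ if $\tau|_F\in\Phi_j$, and type $(0,1)$ otherwise;
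\item $\zeta\in\mu_N$ acts on $V_{j,\tau}$ as $\tau(\zeta)$;
\item $\delta\in\Delta$ carries $V_{j,\tau}$ to $V_{j,\tau\delta}$.
\end{itemize}
Fixing one embedding, we identify the characters of $\mu_N$ with $\Z/N$, and the embeddings $\tau$ with $(\Z/N)^\times$.

Let $\fA=\fA_1\times\dots\times\fA_n$, and put
$$
T'=\mu_N^n,\qquad T=\{(\zeta_1,\dots,\zeta_n)\in T':\zeta_1\cdots\zeta_n=1\}.
$$
With $\Delta$ acting diagonally, the groups $G=T\rtimes\Delta$ and $G'=T'\rtimes\Delta$ act on $\fA$. The Hodge cohomology of $\fA$ is the direct sum of the lines
$$
\bigotimes_{j=1}^n\ \bigwedge_{\tau\in S_j}V_{j,\tau},
\qquad S_1,\dots,S_n\subset(\Z/N)^\times .
$$
Such a line has degree $\sum|S_j|$. The group $T'$ acts on it by the character $(c_1,\dots,c_n)$, where $c_j=\sum_{\tau\in S_j}\tau\in\Z/N$. Since $N$ is even, every unit of $\Z/N$ is odd, and so $c_j\equiv|S_j|\pmod2$.

The line is $T'$-invariant if and only if every $c_j$ is zero. In that case every $|S_j|$ is even. Hence $H_{\fA}^{G'}$ has no terms of odd degree.

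The line is $T$-invariant if and only if $c_1=\dots=c_n$. If it is $T$-invariant but not $T'$-invariant, then no $S_j$ is empty, so its degree is at least $n$. The degree equals $n$ precisely when all the $S_j$ are one and the same singleton $\{\tau\}$. Thus, in degrees at most $n$, the $T$-invariants are the direct sum of the $T'$-invariants and of
$$
\bigoplus_\tau W_\tau,\qquad W_\tau=V_{1,\tau}\otimes\dots\otimes V_{n,\tau}.
$$
By (\ref{eq-count}), $W_\tau$ has type $(w(\sigma),n-w(\sigma))$, where $\sigma=\tau|_F$. The group $\Delta$ permutes the lines $W_\tau$ over a given $\sigma$ simply transitively, so their sum contains exactly one invariant line. It follows that
$$
H_{\fA}^{G}\equiv H_{\fA}^{G'}+\sum_{\sigma\in\Sigma}x^{w(\sigma)}y^{n-w(\sigma)}
= H_{\fA}^{G'}+v\pmod{I^{n+1}}.
$$
Applying Lemma \ref{lem-quotient} to $G$ and to $G'$ gives $\fX$ and $\fX'$.
\end{proof}

\begin{theorem}
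\label{thm-odd}
Let $p$ be any prime, $n\ge1$ an odd integer, and $(h^{i,j})_{i+j=n}$ a sequence of non-negative integers. The following are equivalent.
\begin{enumerate}
\item $\sum_{i+j=n}(i-j)h^{i,j}=0$.
\item There is a model $\fX$ with $h^{i,j}(\fX)=h^{i,j}$ whenever $i+j=n$.
\item There is such a model with projective reduction, whose Hodge numbers vanish in all odd degrees less than $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{thm-petrov}. Assume (1). If the sequence is zero, take a projective space. Otherwise, every $i-j$ is odd, so reducing (1) modulo $2$ shows that $\sum h^{i,j}$ is even. Proposition \ref{prop-key} then applies, and its model $\fX$ satisfies (3).
\end{proof}

For example, $(h^{3,0},h^{2,1},h^{1,2},h^{0,3})=(a,0,3a,0)$ occurs for every $a\ge0$ and every $p$.

\section{All degrees, and fixed dimension}

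We now consider several degrees at once, first with the dimension left free and then with the dimension fixed.

\subsection{Hodge numbers modulo an integer}

\begin{theorem}
\label{thm-mod}
Let $p$ be any prime, let $m,N\ge1$, and let $H\in\Z[x,y]$ be balanced with constant term $1$. There is a model $\fX$ with projective reduction such that
$$
H_{\fX}\equiv H\pmod{(m)+I^{N+1}}.
$$
\end{theorem}

\begin{proof}
Let $U$ be the group of balanced power series with constant term $1$ (Lemma \ref{lem-cube}). For $n\ge 1$, let $U_n$ be the subgroup of those congruent to $1$ modulo $I^n$. Taking the term of degree $n$ identifies $U_n/U_{n+1}$ with the additive group $\Lambda_n$ of balanced homogeneous polynomials of degree $n$. Let $C\subset U$ be the subgroup generated by the $H_{\fX}$, for all models $\fX$ with projective reduction.

We claim that $C\cap U_n\to\Lambda_n$ is onto. If $v$, $\fX$ and $\fX'$ are as in Proposition \ref{prop-key}, then $H_{\fX}/H_{\fX'}\equiv1+v$ modulo $I^{n+1}$, so $v$ lies in the image. Any $v\in\Lambda_n$ with $v(1,1)$ even is a difference of two such polynomials, namely $v+2cs$ and $2cs$, where $s=\sum_i x^iy^{n-i}$ and $c$ is large. If $n$ is odd, this covers all of $\Lambda_n$. If $n=2e$, it remains to find one element of the image with $v(1,1)$ odd, and $H_{\bP^e}/H_{\bP^{e-1}}$ gives $v=(xy)^e$. This proves the claim.

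By induction on $n$, the map $C\to U/U_{N+1}$ is onto. A product of models is a model, so $H\equiv H_{\fY}/H_{\fY'}$ modulo $I^{N+1}$ for two models $\fY$ and $\fY'$ with projective reduction. The ring $\Z[x,y]/((m)+I^{N+1})$ is finite, and $H_{\fY'}$ is a unit in it, say of order $f$. Take $\fX=\fY\times(\fY')^{f-1}$.
\end{proof}

\begin{corollary}
Fix $p$ and $N$. A polynomial relation with rational coefficients among the numbers $h^{i,j}$, $i+j\le N$, that holds for all models with projective reduction is a consequence of $h^{0,0}=1$ and the relations \textup{(\ref{eq-balanced})}.
\end{corollary}

\begin{proof}
Clear denominators. By Theorem \ref{thm-mod}, the value of the polynomial at any integer solution of these linear equations is divisible by every $m$, so it is zero. The integer solutions are Zariski dense in the affine space of all solutions.
\end{proof}

\subsection{A fourfold}

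The auxiliary complete intersection of Lemma \ref{lem-quotient} makes the dimension large. To keep it small we resolve a quotient with isolated singularities.

\begin{proposition}
\label{prop-fourfold}
Suppose that $p\equiv\pm2\pmod5$. There is a model $\fT$ of relative dimension $4$ with projective reduction such that
$$
(h^{3,0},h^{2,1},h^{1,2},h^{0,3})=(0,5,2,1).
$$
\end{proposition}

\begin{proof}
The prime $p$ is inert in $F=\Q(\mu_5)$. Identify the embeddings of $F$ with $(\Z/5)^\times$, and let $G=\mu_5$ act diagonally on
$$
\fA=\fB_{\{1,4\}}\times\fB_{\{1,2\}}.
$$
The degree one Hodge cohomology of $\fA$ is the sum of four eigenspaces $M_1,\dots,M_4$ of dimension $2$. Their Hodge polynomials are $2x$, $x+y$, $2y$ and $x+y$, in this order. The triples of nonzero residues with sum zero modulo $5$ are the triples $\{c,c,3c\}$. So the invariants in degree $3$ are
$$
(\textstyle\bigwedge^2M_1\otimes M_3)\oplus(\bigwedge^2M_2\otimes M_1)\oplus(\bigwedge^2M_3\otimes M_4)\oplus(\bigwedge^2M_4\otimes M_2),
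$$
with Hodge polynomial
\begin{equation}
\label{eq-cubic}
x^2\cdot2y+xy\cdot2x+y^2(x+y)+xy(x+y)=5x^2y+2xy^2+y^3.
\end{equation}
We shall resolve $\fA/G$ without changing this part of the cohomology.

Every nontrivial element of $G$ has the same fixed locus, the kernel of $1-\zeta$ for a generator $\zeta$. It is finite \'etale of degree $25$. Enlarge $K$ so that it consists of $25$ sections and $\mu_5\subset K$. Since $5$ is invertible, an eigenbasis of the conormal module of a fixed section lifts to eigenfunctions. These define an equivariant \'etale map $\varphi$ from a $G$-stable affine open neighbourhood $\mathfrak U$ of the section to the completion of $\bA^4$, on which $G$ acts with weights $(1,4,1,2)$. Shrink $\mathfrak U$ so that the preimage of the origin is just the given section. Then $\varphi$ preserves stabilizers, so the induced map from $\mathfrak U/G$ to the completion of $\bA^4/G$ is also \'etale.

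The schemes $\bA^4$ and $\bA^4/G$ are the toric schemes of the positive orthant for the lattices
$$
N_0=\Z^4\qquad\text{and}\qquad N_1=\Z^4+\Z\cdot\tfrac15(1,4,1,2).
$$
The proper faces of the orthant are regular for both lattices. By star subdivisions that leave these faces unchanged, we can find a subdivision that is regular for $N_1$, and then a refinement of it that is regular for $N_0$ \cite[Th.~11.1.9]{cls}. This gives smooth toric $\calO_K$-schemes $Y_1\to\bA^4/G$ and $Y_0\to\bA^4$, and a $G$-invariant map $Y_0\to Y_1$. Both modifications are isomorphisms away from the origin, and both have a relatively ample divisor supported over the origin.

Pull these modifications back along the \'etale charts, and glue them to the complement of the fixed points. We obtain models with projective reduction and morphisms
$$
\fA\xleftarrow{\ \rho\ }\widetilde{\fA}\xrightarrow{\ \psi\ }\fT,
$$
where $\fT$ is the resulting resolution of $\fA/G$, the map $\rho$ is $G$-equivariant, and $\psi$ is $G$-invariant. On special fibres both maps are surjective and generically finite. By Poincar\'e duality, $\rho^*$ and $\psi^*$ are injective on rational crystalline cohomology.

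The exceptional fibres of $\widetilde{\fA}_k\to\fA_k$ and of $\fT_k\to\fA_k/G$ are disjoint unions of split tori. So in each case the zeta functions of source and target differ only by factors of even weight. The $\ell$-adic cohomology of $\fA_k/G$ is the invariant part of that of $\fA_k$. It is therefore pure, and it has dimension $8$ in degree $3$ by the count above. Comparing the factors of weight $3$ gives
$$
b_3(\widetilde{\fA}_k)=b_3(\fA_k),\qquad b_3(\fT_k)=8,
$$
and these are also the crystalline Betti numbers \cite{km}.

Hence, on $H^3_{\dR}$, the map $\rho^*$ is an isomorphism and $\psi^*$ is an isomorphism onto the $G$-invariants. Both are strict for the Hodge filtrations, by Theorem \ref{thm-comparison}. So the degree $3$ part of $H_{\fT}$ is (\ref{eq-cubic}).
\end{proof}

\subsection{Linear relations in fixed dimension}

For $d\ge0$, let $\calH_d$ be the group of balanced polynomials in $\Z[x,y]$ that satisfy (\ref{eq-serre}), and let $\calS_d\subset\calH_d$ be the subgroup of symmetric ones. Put $\calS_d=0$ for $d<0$. The Hodge polynomial of any model of relative dimension $d$ lies in $\calH_d$.

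\begin{lemma}[Kotschick-Schreieder \cite{ks}]
\label{lem-ks}
The group $\calS_d$ is generated by the Hodge polynomials of $d$-dimensional products of copies of $\bP^1$, $\bP^2$ and an elliptic curve $E$.
\end{lemma}

\begin{proof}
We have
$$
1+xy=H_{\bP^1},\qquad x+y=H_E-H_{\bP^1},\qquad xy=H_{\bP^1\times\bP^1}-H_{\bP^2}.
$$
Given $S\in\calS_d$, subtract an integral combination of the polynomials $(x+y)^i(1+xy)^{d-i}$ to arrange that $S(x,0)=0$. By symmetry $S$ is then divisible by $xy$, and the quotient lies in $\calS_{d-2}$. Now use induction on $d$.
\end{proof}

\begin{lemma}
\label{lem-defect}
For $H\in\calH_d$ we have $D(H)=(x-y)^3(1-xy)S$ with $S\in\calS_{d-4}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-cube}, $D(H)=(x-y)^3S_1$ with $S_1$ symmetric. Since $D(H)$ satisfies (\ref{eq-serre}), we get
$$
(xy)^{d-3}S_1(1/x,1/y)=-S_1(x,y).
$$
Putting $y=1/x$ and using symmetry, we find $S_1(x,1/x)=0$. So $S_1=(1-xy)S$ with $S\in\Z[x,y]$ symmetric, and the displayed identity becomes $(xy)^{d-4}S(1/x,1/y)=S(x,y)$. For $d<4$ this forces $S=0$.
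\end{proof}

\begin{theorem}
\label{thm-ring}
Suppose that $p\equiv\pm2\pmod5$, and let $\fT$ be as in Proposition \ref{prop-fourfold}. For every $d\ge0$,
$$
\calH_d=\calS_d\oplus H_{\fT}\cdot\calS_{d-4}.
$$
In particular, $\calH_d$ is generated by the Hodge polynomials of models of relative dimension $d$ with projective reduction, namely products of copies of $\bP^1$, $\bP^2$, an elliptic curve and $\fT$.
\end{theorem}

\begin{proof}
By (\ref{eq-cubic}), the degree $3$ part of $D(H_{\fT})$ is $-(x-y)^3$. Since $\calS_0=\Z$, Lemma \ref{lem-defect} gives
$$
D(H_{\fT})=-(x-y)^3(1-xy).
$$
For symmetric $S$ we have $D(H_{\fT}S)=D(H_{\fT})S$, so the sum in the statement is direct. It is contained in $\calH_d$, because products of balanced polynomials are balanced and (\ref{eq-serre}) is multiplicative.

Conversely, let $H\in\calH_d$ and take $S$ as in Lemma \ref{lem-defect}. Then $H+H_{\fT}S$ has defect zero, so it lies in $\calS_d$. The last assertion follows from Lemma \ref{lem-ks}, applied with an elliptic curve that has good reduction.
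\end{proof}

\begin{corollary}
Suppose that $p\equiv\pm2\pmod5$ and fix $d$. Let a homogeneous linear relation or congruence among Hodge numbers hold for all models of relative dimension $d$ with projective reduction. Then it holds for every integer solution of Serre duality and the relations \textup{(\ref{eq-balanced})}.
\end{corollary}

\begin{corollary}
For every $p$, Hodge symmetry holds for all models of relative dimension at most $3$. For $p\equiv\pm2\pmod5$ and every $d\ge4$, it fails for some model of relative dimension $d$ with projective reduction.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{lem-defect} with $d\le3$. For the second, take $\fT\times\bP^{d-4}$.
\end{proof}

The condition on $p$ enters only through Proposition \ref{prop-fourfold}, where it makes $p$ inert in $\Q(\mu_5)$. For the other primes, Theorem \ref{thm-ring} would follow in the same way from any fourfold with projective reduction and $h^{3,0}-h^{0,3}=\pm1$. We do not know whether one exists.

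\end{document}
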